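\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hess}{{\rm Hess}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Stable discrete maps into symmetric spaces]{Classification of compact symmetric spaces admitting stable discrete maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $p\geq 1$, we determine the simply-connected compact Riemannian symmetric spaces which receive a non-constant stable critical point of the $p$-energy from a finite weighted graph. Kajigaya conjectured that none does for the length ($p=1$) or the energy ($p=2$). We show that the conjecture fails in every irreducible case left open by his theorem, and we also settle all reducible cases. The counterexamples are embedded local minimizers with integer weights.
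\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite connected graph, $E$ its set of oriented edges, and $m_E:E\to\R_{>0}$ a weight invariant under reversal of edges. For a piecewise smooth map $f$ from $X$ to a closed Riemannian manifold $(M,g)$ and a real number $p\geq1$, put
\[
{\bf E}^p(f):=\frac1p\sum_{e\in E}m_E(e)\int_0^1|\dot f_e|^p\,dt .
\]
The critical points of ${\bf E}^2$ are the {\it discrete harmonic maps} of \cite{CdV,KS}. Immersions critical for the length ${\bf E}^1$ are called {\it discrete minimal immersions}, or stationary geodesic nets if $m_E\equiv1$. A critical point is {\it stable} if its second variation is non-negative. Following Kajigaya \cite{K}, who considers integer $p$, we study the property
\begin{itemize}
\item[$({\bf N}_p)$] {\it No finite weighted graph has a non-constant map into $M$ which is a stable critical point of ${\bf E}^p$.}
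\end{itemize}
For $p<2$ only immersions are admitted, as in \cite{K} for $p=1$.

Property $({\bf N}_p)$ forces $M$ to be simply-connected. The converse fails even in positive curvature: Ziller \cite{Z} found stable closed geodesics in Berger spheres, and Cheng \cite{Ch} found stable geodesic nets in convex hypersurfaces. In the other direction, Kajigaya proved $({\bf N}_1)$ and $({\bf N}_2)$ for K\"ahler $C$-spaces of positive holomorphic sectional curvature. This curvature hypothesis always holds, by recent work of Li--Petersen \cite{LP}.

For a simply-connected compact irreducible Riemannian symmetric space (RSS), \cite[Theorem 1.2]{K} gives $({\bf N}_1)$ and $({\bf N}_2)$ when $M$ is Hermitian, $G_2$, or {\it strongly unstable} (that is, its identity is an unstable harmonic map). It also gives $({\bf N}_1)$ for $SU(3)/SO(3)$, $G_2/SO(4)$, $SU(4)/SO(4)$ and $Spin(7)$. Kajigaya conjectured that both properties hold for every simply-connected compact RSS.

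We disprove this conjecture and find the exact range of $({\bf N}_p)$. For irreducible $M$, define $p_*(M)$ by Table \ref{tab1}. For a product $M=\prod_iM_i$ of irreducible spaces, scaled arbitrarily, put $\tau_i:=\max\{2-p_*(M_i),0\}$ and
\[
p_*(M):=\begin{cases}\min_i p_*(M_i)&\text{if all $\tau_i$ vanish,}\\ 2-\sum_i\tau_i&\text{otherwise.}\end{cases}
\]

\begin{table}[htb]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|}\hline
$M$&$p_*(M)$\\ \hline\hline
$S^n$&$n$\\
$F_4/Spin(9)$&$8$\\
$Sp(N)$&$3$\\
$Sp(a+b)/Sp(a)\times Sp(b)$&$4$\\
$SU(N)$ $(N\geq3)$&$2+(N-1)/(N^2-3N+3)$\\
$SU(2N)/Sp(N)$ $(N\geq3)$&$2+(N^2-1)/(N^2-3N+3)$\\
$E_6/F_4$&$26/3$\\ \hline
Hermitian symmetric spaces, $G_2$&$2$\\ \hline
$SU(3)/SO(3)$&$5/3$\\
$G_2/SO(4)$&$4/3$\\
$SU(4)/SO(4)$, $Spin(7)$&$1$\\ \hline
all others&$0$\\ \hline
\end{tabular}
\smallskip
\caption{Critical exponents. The last entry is a convention; any number less than $1$ would do.}\label{tab1}
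\end{table}

\begin{theorem}\label{main}
Let $M$ be a simply-connected compact RSS and $p\geq1$. Then
\[
M\text{ has property }({\bf N}_p)\quad\Longleftrightarrow\quad p\leq p_*(M).
\]
If $p>p_*(M)$, there is a geodesic immersion of a graph with integer weights into $M$ which locally minimizes ${\bf E}^p$. It can be chosen to be an embedding, except possibly when $p>2$ and $M$ has a two-dimensional factor.
\end{theorem}

For the two functionals in the conjecture this reads as follows.

\begin{corollary}
Let $M$ be a simply-connected compact RSS. Let $M'$ be the product of those irreducible factors which are neither strongly unstable, nor Hermitian, nor $G_2$. Put $A=SU(3)/SO(3)$.
\begin{enumerate}
\item $M$ has no non-constant stable discrete harmonic map if and only if $M'$ is a point.
\item $M$ has no stable discrete minimal immersion if and only if $M'$ is a point or one of
\[
A,\quad A^2,\quad A^3,\quad G_2/SO(4),\quad A\times G_2/SO(4),\quad SU(4)/SO(4),\quad Spin(7).
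\]
\end{enumerate}
\end{corollary}

Thus both lists in \cite[Theorem 1.2]{K} are complete, and $({\bf N}_1)$ is not preserved by products. We do not claim that the embedded examples have all weights equal. However, replacing an edge of weight $m$ by $m$ parallel edges gives immersed examples with $m_E\equiv1$, so the conjecture also fails for stationary geodesic nets.

Our construction is not limited to symmetric spaces. Let $\lambda_1$ be the first positive eigenvalue of the Laplacian on functions.

\begin{theorem}\label{einstein}
Let $M^n$ be a compact homogeneous manifold with $\Ric=cg$, $c>0$, and let $p\geq1$. If
\[
\lambda_1>2c\,\frac{n+p}{n+3p-4},
\]
then every sufficiently dense finite subset of $M$ is the vertex set of a weighted geodesic graph which locally minimizes ${\bf E}^p$.
\end{theorem}

Together with \cite[Section 4.3]{K}, this shows that a non-flat compact isotropy irreducible space has property $({\bf N}_2)$ if and only if $\lambda_1\leq2c$.

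Non-existence is proved by the averaging method of Lawson--Simons \cite{LS}, Howard--Wei \cite{HW} and Ohnita \cite{O1}, in the discrete form given in \cite{K}. For irreducible $M$ and $p=1,2$ that half of Theorem \ref{main} is Kajigaya's. The main new point is a converse to averaging: an invariant measure on the unit tangent bundle whose second variation is coercive can be replaced by a finite graph. The model is Smith's theorem \cite{S} that the identity map of an Einstein manifold is stable exactly when $\lambda_1\geq 2c$. We pass through a non-local energy of the type used by Korevaar--Schoen \cite{KoS}. For graph approximations of harmonic maps into non-positively curved targets, see \cite{GLM}.

Section \ref{s:pre} fixes notation and computes the constants, and Section \ref{s:non} proves non-existence. Section \ref{s:ex1} constructs graphs from measures, and Section \ref{s:ex2} finds the measures. Section \ref{s:three} treats three spaces which need a finer estimate. In Section \ref{s:ohnita} we apply the construction to a conjecture of Ohnita on stable currents.

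\section{Preliminaries}\label{s:pre}

\subsection{Second variation}
We write $T_e=\dot f_e$. The edges of a critical point $f$ are geodesics of constant speed, after reparametrization if $p=1$. The second variation is
\begin{equation}\label{hess}
\Hess_f(V)=\sum_e m_E(e)\int_0^1\bigl\{|\nabla_{T_e}V|^2-\la R(V,T_e)T_e,V\ra+(p-2)|(\nabla_{T_e}V)^\top|^2\bigr\}|T_e|^{p-2}dt,
\end{equation}
where $\top$ denotes the component along the edge. See \cite[Section 2]{K}; the computation there does not use that $p$ is an integer.

For a probability measure $\mu$ on the unit tangent bundle $UM$ and a vector field $V$ on $M$, put
\[
H_\mu(V):=\int_{UM}\bigl\{|\nabla_vV|^2-\la R(V,v)v,V\ra+(p-2)\la\nabla_vV,v\ra^2\bigr\}\,d\mu(v).
\]
For non-constant $f$, let $\nu_f$ be the normalized image of the measure $\sum_e m_E(e)|T_e|^pdt$ under $T_e/|T_e|$. Then $\Hess_f(V\circ f)$ is a fixed positive multiple of $H_{\nu_f}(V)$.

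Throughout, $G$ is the identity component of the isometry group and $\cK$ is the space of Killing fields. The norm $\|\cdot\|$ is the $L^2$-norm for the normalized volume, and $\sigma$ is the normalized Liouville measure on $UM$.

\subsection{The first standard immersion}
Let $M^n=G/K$ be a simply-connected compact irreducible RSS with $\Ric=cg$. Let $\lambda_1<\lambda_2<\cdots$ be the distinct positive eigenvalues on functions, and $\cF_1$ the first eigenspace. A suitably scaled orthonormal basis of $\cF_1$ gives an equivariant isometric immersion $\Phi=(\varphi_1,\dots,\varphi_m)$ into the sphere of radius $\sqrt{n/\lambda_1}$ in $\R^m$; see \cite[Section 4.3]{K}. Its second fundamental form $B$ in $\R^m$ satisfies $\tr B=-\lambda_1\Phi$ and $\la B(v,v),\Phi\ra=-|v|^2$. The Gauss equation gives $\sum_k|B(v,e_k)|^2=(\lambda_1-c)|v|^2$ for an orthonormal frame $\{e_k\}$. Consequently
\begin{equation}\label{mean}
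\int|B(v,v)|^2d\sigma=\frac{|\tr B|^2+2|B|^2}{n(n+2)}=\frac{3\lambda_1-2c}{n+2}.
\end{equation}

Suppose that this space is a factor $M_i$ of a product, and let $v_i$ be the corresponding component of $v$. Since the Hessians of the $\varphi_a$ are the components of $B$, we get the trace formula (cf.\ \cite[Section 4.1]{K})
\begin{equation}\label{trace}
{\rm Tr}_i(\mu):=\sum_aH_\mu(\nabla\varphi_a)=\int\bigl\{(\lambda_1-2c)|v_i|^2+(p-2)|B(v_i,v_i)|^2\bigr\}d\mu ,
\end{equation}
where $\lambda_1$, $c$ and $B$ refer to $M_i$.

Let $\beta$ and $\gamma$ be the minimum and the maximum of $|B(v,v)|^2$ over unit vectors. If $\alpha$ is the image under $\Phi$ of a geodesic in the direction of a unit vector $v$, then
\[
|B(v,v)|^2=\frac{\lambda_1}{n}\,\Gamma(v),\qquad \Gamma(v):=\frac{|\alpha|^2|\alpha''|^2}{|\alpha'|^4}\geq1 .
\]
Equality holds exactly when $B(v,v)=-(\lambda_1/n)\Phi$.

\subsection{The critical exponents}
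In numerical statements we normalize $2c=1$. We use the values of $\lambda_1$ tabulated in \cite[p.~187]{KOT}; see also \cite[Appendix A]{CH}. In particular, $\lambda_1<1$ exactly for the strongly unstable spaces, which are those in the first block of Table \ref{tab1} other than $S^2$. Also $\lambda_1=1$ exactly for the Hermitian spaces and $G_2$.

By the Cartan--Helgason theorem \cite[Ch.~V, Theorem 4.1]{H}, the eigenvalues on functions are the Casimir numbers of the non-negative integral combinations of the fundamental spherical weights. The Casimir number is superadditive on dominant weights. Hence an eigenvalue which does not come from a fundamental spherical weight is at least $2\lambda_1$. Table \ref{tab2} lists the fundamental ones that we need.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|c|}\hline
$M$&$n$&fundamental eigenvalues&$\max\Gamma$\\ \hline\hline
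$S^n$&$n$&$\frac n{2n-2}$&$1$\\
$F_4/Spin(9)$&$16$&$\frac23$&$\frac43$\\
$Sp(N)$&$N(2N+1)$&$\frac{j(2N+2-j)}{2N+2}$ $(j\leq N)$&$N$\\
$\frac{Sp(a+b)}{Sp(a)\times Sp(b)}$ $(a\le b)$&$4ab$&$\frac{j(a+b+1-j)}{a+b+1}$ $(j\leq a)$&$\frac{2ab}{a+b}$\\
$SU(N)$&$N^2-1$&$\frac{j(N-j)(N+1)}{N^2}$ $(j<N)$&$\Gamma_N$\\
$SU(2N)/Sp(N)$&$(N-1)(2N+1)$&$\frac{j(N-j)(2N+1)}{2N^2}$ $(j<N)$&$\Gamma_N$\\
$E_6/F_4$&$26$&$\frac{13}{18},\ \frac{13}{18}$&$\Gamma_3$\\ \hline
$SU(N)/SO(N)$&$\frac{(N-1)(N+2)}2$&$\frac{j(N-j)(N+2)}{N^2}$ $(j<N)$&\\
$Spin(7)$&$21$&$\frac{21}{20},\ \frac65,\ 2$&\\ \hline
\end{tabular}
\smallskip
\caption{Here $j\geq1$ and $\Gamma_N=(N^2-3N+3)/(N-1)$.}\label{tab2}
\end{table}

\begin{proposition}\label{data}
Let $M$ be irreducible.
\begin{enumerate}
\item If $\lambda_1\leq2c$, then $p_*=2+(2c-\lambda_1)/\gamma$. If $\lambda_1<2c$, then $\cF_1$ is an irreducible real $G$-module and $\lambda_2>2c$.
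\item If $1\leq p_*<2$, then $p_*=2-(\lambda_1-2c)/\beta$. If $p_*=1$, then $\beta=\lambda_1/n$.
\item If $p_*=0$ and $M\neq SU(5)/SO(5)$, then $\lambda_1>2c(n+1)/(n-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The case $\lambda_1=1$ is clear. Otherwise Table \ref{tab2} and $2\lambda_1>1$ show that $\lambda_2>1$. They also show that $\cF_1$ comes from a single weight or from a dual pair of weights, so it is irreducible. It remains to verify the last column of the table; substitution into $2+n(1-\lambda_1)/(\lambda_1\max\Gamma)$ then gives Table \ref{tab1}. The sphere is immediate.

For the quaternionic Grassmannians, and for $F_4/Spin(9)$ with $(a,b)=(1,2)$, the map $\Phi$ is a multiple of the traceless part of the projection matrix. A geodesic with principal angles $tx_j$ has $|\alpha|^2=ab/(a+b)$, $|\alpha'|^2=2\sum x_j^2$ and $|\alpha''|^2=8\sum x_j^4$. So $\max\Gamma=2ab/(a+b)$.

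For $Sp(N)$, $\Phi$ is a multiple of the inclusion into the quaternionic matrices. For $SU(N)/SO(N)$, $SU(N)$, $SU(2N)/Sp(N)$ and $E_6/F_4$ (where $N=3$), it is a multiple of the inclusion into the complexified space of Hermitian $N\times N$ matrices over $\R$, $\C$, $\mathbb H$ and $\mathbb O$, respectively. In these models every geodesic is congruent to ${\rm diag}(e^{itx_j})$, with $\sum x_j=0$ except for $Sp(N)$. Thus
\begin{equation}\label{Gamma}
\Gamma=N\sum x_j^4\Big/\Bigl(\sum x_j^2\Bigr)^2 .
\end{equation}
Without the constraint the maximum is $N$. With it, $\Gamma\equiv 3/2$ if $N=3$. Let $N\geq4$. At a maximum the $x_j$ are roots of a cubic $t^3-ut-w$. Moving two equal coordinates in opposite directions shows that the cubic has non-positive derivative at a repeated value. So only one value is repeated. If three values occur, their sum is zero, and hence the repeated value is zero. Up to scaling this leaves $(1,-1,0,\dots,0)$ and $(N-1,-1,\dots,-1)$, with values $N/2\leq\Gamma_N$.

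(2) The Weyl groups of $SU(3)/SO(3)$ and $G_2/SO(4)$ have degrees $(2,3)$ and $(2,6)$. By Chevalley's restriction theorem, the invariant quartic $|B(v,v)|^2$ is therefore a multiple of $|v|^4$. Since $(n,\lambda_1)=(5,\frac{10}9)$ and $(8,\frac76)$, formula \eqref{mean} gives $\beta=\frac13$ and $\frac14$, as required.

For $SU(4)/SO(4)$, the direction $x=(1,1,-1,-1)$ has $\Gamma=1$. For $Spin(7)$, $\Phi$ is a multiple of the spin representation in ${\rm End}(\R^8)$. The vector $e_1\wedge e_2$ acts as a multiple of a complex structure, so it has $\Gamma=1$. In both cases $\beta=\lambda_1/n=\lambda_1-1$.

(3) We need $(\lambda_1-1)(n-1)>2$. For $SU(N)/SO(N)$ this is $N(N-6)(N+1)+8>0$, which holds for $N\geq6$. For $Spin(N)$ with $N\geq8$ we have $\lambda_1=\frac{N-1}{N-2}$, and the product equals $(N+1)/2$. For $SO(a+b)/SO(a)\times SO(b)$ with $a,b\geq3$ and $(a,b)\neq(3,3)$, we have
\[
\lambda_1-1=\frac{\min\{4,(a-2)(b-2)\}}{2(a+b-2)}\geq\frac1{a+b-2},\qquad n-1=ab-1>2(a+b-2).
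\]
(The case $a=b=3$ is $SU(4)/SO(4)$.) The remaining exceptional spaces have $n\geq28$ and $\lambda_1\geq\frac43$.
\end{proof}

\section{Non-existence of stable discrete maps}\label{s:non}

Let $M=\prod M_i$, and let $f$ be a non-constant stable critical point of ${\bf E}^p$. Put $\nu=\nu_f$ and ${\rm Tr}_i={\rm Tr}_i(\nu)\geq0$. An index $i$ denotes the data of $M_i$, or the component of a vector along $M_i$. The next lemma is a variant of the equality analysis in \cite[Section 4.1]{K}.

\begin{lemma}\label{null}
Suppose ${\rm Tr}_i=0$. Let $Z$ be a parallel field along a non-constant edge with velocity $T$. Assume that either $Z=T$ and $p>1$, or $Z\perp T$ and $R(Z,T)T=0$. Then $B_i(T_i,Z_i)=0$.
\end{lemma}

\begin{proof}
Since $\Hess_f$ is non-negative, each $\nabla\varphi_a\circ f$ lies in its null space. Pair it with $\psi Z$, where $\psi\in C_c^\infty(0,1)$. By \eqref{hess} we obtain $\int_0^1\psi'\la\nabla\varphi_a,Z\ra'dt=0$. Hence $d\Phi_i(Z_i)$ is an affine function of $t$. It has constant norm, so it is constant. Its derivative is $B_i(T_i,Z_i)$.
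\end{proof}

\begin{proposition}\label{nonex}
If $1\leq p\leq p_*(M)$, then $M$ has property $({\bf N}_p)$.
\end{proposition}

\begin{proof}
Let $f$ be as above. If $p\geq2$, then $p\leq p_*(M_i)$ for all $i$. Proposition \ref{data}(1), \eqref{trace} and $|v_i|\leq1$ give ${\rm Tr}_i=0$. Lemma \ref{null} then gives $B_i(T_i,T_i)=0$ for all $i$. Since $\beta_i>0$, the map $f$ is constant, a contradiction.

Let $p<2$, so that $\sum\tau_i\leq2-p$. Put $s_i=\int|v_i|^2d\nu$, so that $\sum s_i=1$. By Proposition \ref{data} and the Cauchy--Schwarz inequality,
\[
0\leq{\rm Tr}_i\leq\beta_i\Bigl\{\tau_is_i-(2-p)\int|v_i|^4d\nu\Bigr\}\leq\beta_is_i\{\tau_i-(2-p)s_i\}.
\]
Thus $(2-p)s_i\leq\tau_i$ for every $i$. Summing over $i$ forces equality. Therefore all ${\rm Tr}_i$ vanish, and on every edge
\[
|v_i|^2=\frac{\tau_i}{2-p},\qquad |B_i(v_i,v_i)|^2=\beta_i|v_i|^4 .
\]
If $p>1$, Lemma \ref{null} gives a contradiction as before.

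Let $p=1$. If $\tau_i,\tau_j>0$ with $i\neq j$, apply Lemma \ref{null} to $Z=|T_j|^2T_i-|T_i|^2T_j$. We get $B_i(T_i,T_i)=0$, which is impossible. Otherwise $f$ moves in a single factor, and that factor has $p_*=1$. It has rank three, and $B(v,v)=-(\lambda_1/n)\Phi$ along each edge. Choose a parallel unit field $Z\perp v$ tangent to a flat containing the edge. Lemma \ref{null} gives $B(v,Z)=0$, and the Gauss equation yields
\[
0=\la R(Z,v)v,Z\ra=\la B(v,v),B(Z,Z)\ra=\lambda_1/n,
\]
again a contradiction.
\end{proof}

\section{Existence of stable discrete maps I}\label{s:ex1}

In this section $M$ is a compact connected homogeneous Riemannian manifold of dimension $n\geq2$. We call a probability measure $\mu$ on $UM$ {\it invariant} if it is preserved by $G$, by $v\mapsto-v$, and by the geodesic flow. On a symmetric space the last condition follows from the first. Indeed, the flow commutes with $G$, and the transvections show that it preserves each $G$-orbit. We call $\mu$ {\it coercive} if, for some $\delta>0$,
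\[
H_\mu(V)\geq\delta(\|\nabla V\|^2+\|V\|^2)\qquad\text{for all smooth }V\in\cK^\perp .
\]

Put $W(x,y)=d(x,y)^p/p$. Consider a geodesic immersion $f$ whose edges are shorter than the injectivity radius. We call $f$ {\it strictly stable} if its vertex configuration is a critical point of the function
\[
F(y)=\sum_em_E(e)W(y_{o(e)},y_{t(e)}),
\]
at which the Hessian is non-negative and has as null space exactly the restrictions of Killing fields. Here $o(e)$ and $t(e)$ are the endpoints of $e$.

\begin{lemma}\label{persist}
A strictly stable immersion locally minimizes ${\bf E}^p$. For all nearby weights there is a nearby strictly stable immersion of the same graph.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a small disc through the vertex configuration, complementary to its $G$-orbit. Then $F|_\Sigma$ has a non-degenerate minimum, and $G\cdot\Sigma$ is a neighborhood of the configuration. So $F$ has a local minimum. By H\"older's inequality, ${\bf E}^p$ of any map is at least $F$ of its vertices. This proves the first claim.

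For nearby weights the non-degenerate minimum on $\Sigma$ persists. The new function $F$ is still $G$-invariant, and nearby orbits are transverse to $\Sigma$. So this minimum is a critical point of $F$, and its Hessian has the required form.
\end{proof}

\begin{theorem}\label{disc}
Let $\mu$ be invariant and coercive. Assume that $\mu$ has a smooth positive density with respect to $\sigma$, or that $M$ is symmetric. Then every sufficiently dense finite subset of $M$ is the vertex set of a strictly stable immersion. Moreover, there is a strictly stable immersion with integer weights, and it can be taken to be an embedding if $n\geq3$.
\end{theorem}

In the symmetric case, convolve $\mu$ on each unit sphere with the spherical heat kernel for a short time. The result is invariant. Its moments of order at most four change arbitrarily little, so it is still coercive. We may therefore assume that $\mu$ has a smooth positive density.

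\subsection{A non-local energy}
Fix a small $\ell_0>0$. Let $\alpha_v$ be the geodesic with initial vector $v\in UM$, and let $0<\ell<\ell_0$. We write $\nabla^2W[a,b]$ for the Hessian quadratic form of $W$ at $(\alpha_v(0),\alpha_v(\ell))$ on the vector $(a,b)$. If $J$ is the Jacobi field with end values $a$ and $b$, then
\begin{equation}\label{jac}
\ell^{-p}\nabla^2W[a,b]=\frac1\ell\int_0^\ell\bigl\{|J'|^2-\la R(J,\alpha_v')\alpha_v',J\ra+(p-2)\la J',\alpha_v'\ra^2\bigr\}ds .
\end{equation}
In a parallel frame, $J'=(b-a)/\ell+O(\ell(|a|+|b|))$. Hence
\begin{equation}\label{exp}
\ell^{-p}\nabla^2W[a,b]=\ell^{-2}\bigl\{|b-a|^2+(p-2)\la b-a,v\ra^2\bigr\}+O(|a|^2+|b|^2).
\end{equation}
The expression in braces is non-negative because $p\geq1$.

Let $\chi$ be a smooth probability density with compact support in $(0,\ell_0)$. Let $\rho(x,y)\,dx\,dy$ be the image of $\ell^{-p}\chi(\ell)\,d\ell\,d\mu(v)$ under $(\ell,v)\mapsto(\alpha_v(0),\alpha_v(\ell))$. The function $\rho$ is smooth and $G$-invariant, and it is positive exactly where $\chi(d(x,y))>0$. It is symmetric, since $\mu$ is preserved by $v\mapsto-\alpha_v'(\ell)$. The gradient of $W$ in its first variable is $\nabla_1W=-\ell^{p-1}v$, which is odd in $v$. So
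\begin{equation}\label{bal}
\int_M\rho(x,y)\nabla_1W(x,y)\,dy=0\qquad\text{for all }x.
\end{equation}

Define a bounded $G$-invariant quadratic form on $L^2$ vector fields by
\[
H^\chi(V):=\iint\rho(x,y)\,\nabla^2W[V(x),V(y)]\,dx\,dy=\la(A_\chi-S_\chi)V,V\ra .
\]
Here $A_\chi$ is the multiplication operator coming from the two diagonal blocks of $\nabla^2W$. The operator $S_\chi$ is symmetric and has a smooth kernel, so it is compact. We use three facts.
\begin{itemize}
\item[(a)] $A_\chi\pm S_\chi\geq-C_0$, with $C_0$ independent of $\chi$. This is \eqref{exp} for $a=V(x)$ and $b=\mp V(y)$.
\item[(b)] The least eigenvalue of $A_\chi$ tends to $\infty$ as ${\rm supp}\,\chi$ approaches $0$. This is \eqref{exp} for $b=0$, since the expression in braces is then at least $|a|^2-\la a,v\ra^2$ and $n\geq2$.
\item[(c)] For smooth $V$, $H^\chi(V)\to H_\mu(V)$ as ${\rm supp}\,\chi$ approaches $0$. This follows from \eqref{jac}, since $J'=\nabla_vV+O(\ell)$.
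\end{itemize}
The convergence in (c) is not uniform in $V$. We overcome this by mixing widely separated scales.

\begin{lemma}\label{scales}
There is $\chi$, supported arbitrarily near $0$, such that $H^\chi$ has a positive lower bound on the unit sphere of $\cK^\perp$.
\end{lemma}

\begin{proof}
Let $\mathcal V_1,\mathcal V_2,\dots$ be the $G$-isotypic components of $\cK^\perp$. They are finite-dimensional and consist of smooth fields. They are mutually orthogonal for every $H^\chi$. Choose $\delta>0$ with $H_\mu\geq2\delta\|\cdot\|^2$ on $\cK^\perp$.

We choose densities $\chi_j$ and integers $0=k_0<k_1<\cdots$ inductively. Given $k_{j-1}$, use (b) and (c) to choose $\chi_j$ such that $A_{\chi_j}\geq2\delta$, and $H^{\chi_j}\geq\delta\|\cdot\|^2$ on $\mathcal V_k$ for $k\leq k_{j-1}$. Since $S_{\chi_j}$ is compact, there is $k_j$ such that its norm on $\mathcal V_k$ is at most $\delta$ for all $k>k_j$. Then $H^{\chi_j}\geq\delta\|\cdot\|^2$ on $\mathcal V_k$ unless $k_{j-1}<k\leq k_j$.

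Each $k$ is exceptional for at most one $j$. So by (a), the density $\chi=L^{-1}\sum_{j=1}^L\chi_j$ satisfies
\[
H^\chi\geq\frac{(L-1)\delta-C_0}{L}\,\|\cdot\|^2
\]
on every $\mathcal V_k$, and hence on $\cK^\perp$. Take $L$ large.
\end{proof}

\subsection{Balancing the weights}
Riemann sums satisfy \eqref{bal} only approximately, so we must correct them. For use in Section \ref{s:ohnita}, we work with a Euclidean vector bundle $\cE$ over a closed, possibly disconnected, Riemannian manifold $Y$.

Let $\{x_i\}$ be a finite $\epsilon$-dense subset of $Y$, and let $w_i>0$ be the volumes of its Voronoi cells. We give $\bigoplus_i\cE_{x_i}$ the norm $\|\eta\|^2=\sum w_i|\eta_i|^2$. The constants below are independent of $\epsilon$ and of the points.

Consider a form $q(\eta)=\iint k_{x,y}[\eta(x),\eta(y)]\,dx\,dy$, where $k$ is a smooth family of quadratic forms. Its Riemann sum is $q_\epsilon(\eta)=\sum w_iw_jk_{x_i,x_j}[\eta_i,\eta_j]$. Let $\cN$ be a finite-dimensional space of smooth sections, and $\cN_\epsilon$ the space of their restrictions to $\{x_i\}$. For $\delta>0$ and small $\epsilon$ we have
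\begin{equation}\label{transfer}
q\geq2\delta\|\cdot\|^2\text{ on }\cN^\perp\quad\Longrightarrow\quad q_\epsilon\geq\delta\|\cdot\|^2\text{ on }\cN_\epsilon^\perp .
\end{equation}
To see this, extend each $\eta_i$ over its cell by radial parallel transport for a metric connection. The extension preserves the norm. It changes the value of the form by $O(\epsilon)\|\eta\|^2$, and the inner products with a basis of $\cN$ by $O(\epsilon)\|\eta\|$.

\begin{lemma}\label{weights}
Let $\rho\geq0$ be a smooth function on $Y\times Y$. Let $D_{x,y}=D^1_{x,y}+D^2_{x,y}$ be a linear form on $\cE_x\oplus\cE_y$, depending smoothly on $(x,y)$ near ${\rm supp}\,\rho$. Suppose that for every $x$,
\begin{gather*}
\int_Y\{\rho(x,y)D^1_{x,y}+\rho(y,x)D^2_{y,x}\}\,dy=0,\\
A'(x):=\int_Y\{\rho(x,y)(D^1_{x,y})^2+\rho(y,x)(D^2_{y,x})^2\}\,dy\quad\text{is positive definite.}
\end{gather*}
Write $\rho_{ij}=\rho(x_i,x_j)$ and $D_{ij}\eta=D_{x_i,x_j}(\eta_i,\eta_j)$. Then for small $\epsilon$ there is $\zeta$ with $\max_i|\zeta_i|=O(\epsilon)$ such that the numbers $m_{ij}=w_iw_j\rho_{ij}(1+D_{ij}\zeta)$ satisfy
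\begin{equation}\label{exact}
\sum_{i,j}m_{ij}D_{ij}\eta=0\qquad\text{for all }\eta .
\end{equation}
\end{lemma}

\begin{proof}
The non-negative form $q(\eta)=\iint\rho\,(D\eta)^2$ is the sum of $A'$ and an operator with smooth kernel. By Fredholm theory, its null space $\cN$ is finite-dimensional and consists of smooth sections, and $q$ has a positive lower bound on the unit sphere of $\cN^\perp$. By \eqref{transfer}, $q_\epsilon$ is uniformly positive on $\cN_\epsilon^\perp$.

A section in $\cN$ satisfies $D\eta=0$ wherever $\rho>0$. Thus $\cN_\epsilon$ is annihilated exactly by $q_\epsilon$ and by the linear form $l(\eta)=\sum w_iw_j\rho_{ij}D_{ij}\eta$. The first hypothesis gives $|l(\eta)|\leq C\epsilon\sum w_i|\eta_i|$. So there is $\zeta\in\cN_\epsilon^\perp$ with $\|\zeta\|=O(\epsilon)$ and $q_\epsilon(\zeta,\cdot)=-l$. This equation is \eqref{exact}.

Finally, take $\eta$ supported at $x_i$ in \eqref{exact} and divide by $w_i$. We get
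\[
(A'(x_i)+O(\epsilon))\zeta_i=O(\epsilon)+O\Bigl(\sum_jw_j|\zeta_j|\Bigr)=O(\epsilon),
\]
which is the pointwise bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Fix $\chi$ as in Lemma \ref{scales}. Apply Lemma \ref{weights} with $Y=M$, $\cE=TM$ and $D=dW$. Its first hypothesis is \eqref{bal}. The second holds because $\mu$ has a positive density.

Join $x_i$ to $x_j$ by the shortest geodesic whenever $\rho_{ij}>0$, and give this edge the weight $m_{ij}=m_{ji}$. For small $\epsilon$ these weights are positive. The graph is connected, because any two vertices at distance at most $3\epsilon$ have a common neighbor.

By \eqref{exact}, the configuration $(x_i)$ is critical for $F$. The Hessian of $F$ differs from the Riemann sum of $H^\chi$ by $O(\epsilon)\|\eta\|^2$. By Lemma \ref{scales} and \eqref{transfer}, it is positive definite on $\cK_\epsilon^\perp$. The space $\cK_\epsilon$ lies in its null space, because the $G$-orbit of $(x_i)$ consists of critical points. So the immersion is strictly stable.

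If $n\geq3$, a generic choice of the points gives an embedding. Indeed, choose them successively. The points collinear with two earlier ones form finitely many one-parameter families. The points whose edge to an earlier vertex meets an edge between two other earlier vertices form finitely many two-parameter families. All these sets have measure zero.

By Lemma \ref{persist} we may now move the weights to rational numbers, keeping strict stability and embeddedness. Multiplying by a common denominator makes them integers.
\end{proof}

\section{Existence of stable discrete maps II}\label{s:ex2}

\subsection{Einstein spaces}
Let $M$ be compact and homogeneous with $\Ric=cg$, $c>0$. For a vector field $V$, let $h$ be the symmetric part of $\nabla V$, and let $\Delta$ be the Hodge Laplacian. The formulas of Bochner and Yano give
\begin{equation}\label{Q}
Q(V):=\|\nabla V\|^2-c\|V\|^2=\la\Delta V,V\ra-2c\|V\|^2=2\|h\|^2-\|\dv V\|^2 .
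\end{equation}
The space of vector fields has an orthogonal basis of eigenfields of $\Delta$, each a gradient or divergence-free. This basis diagonalizes $Q$, $\|\nabla V\|^2$ and $\|\dv V\|^2$. A gradient with eigenvalue $\lambda$ has $\|\dv V\|^2=\lambda\|V\|^2$. A divergence-free eigenfield has $\lambda\geq2c$, with equality exactly when it is a Killing field.

Suppose that $\mu=\sigma$, or that $M$ is an irreducible RSS and $\mu$ is invariant. Then the second moment of $\mu$ at each point is $g/n$, and so
\begin{equation}\label{QP}
nH_\mu=Q+(p-2)P_\mu,\qquad P_\mu(V):=n\int h(v,v)^2d\mu .
\end{equation}
The fourth moments of the sphere and \eqref{Q} give
\begin{equation}\label{Psigma}
(n+2)P_\sigma(V)=2\|h\|^2+\|\dv V\|^2=Q(V)+2\|\dv V\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{einstein}]
We have $n(n+2)H_\sigma=(n+p)Q+2(p-2)\|\dv V\|^2$. On a unit eigenfield with eigenvalue $\lambda$, this equals $(n+3p-4)\lambda-2c(n+p)$ if the field is a gradient, and $(n+p)(\lambda-2c)$ if it is divergence-free. Both numbers are positive on $\cK^\perp$ and grow linearly in $\lambda$. Hence $\sigma$ is coercive, and Theorem \ref{disc} and Lemma \ref{persist} apply.
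\end{proof}

\subsection{The case $p\geq2$}
Let $M$ be an irreducible RSS. For a unit vector $v$, let $\mu_v$ be the invariant measure carried by the $G$-orbits of $\pm v$.

\begin{proposition}\label{large}
If $M$ is irreducible, $p\geq2$ and $p>p_*(M)$, then $M$ has a coercive invariant measure.
\end{proposition}

\begin{proof}
If $\lambda_1\geq2c$, the hypothesis of Theorem \ref{einstein} holds, so $\sigma$ is coercive. Let $\lambda_1<2c$, and take $\mu=\mu_v$ with $|B(v,v)|^2=\gamma$.

The space $\nabla\cF_1$ is the whole $\lambda_1$-eigenspace of $\Delta$ on vector fields. On a symmetric space $\Delta$ is the Casimir operator. So $\nabla\cF_1$ is $H_\mu$-orthogonal to its complement in $\cK^\perp$. On that complement the eigenvalues of $\Delta$ exceed $2c$, because $\lambda_2>2c$. Hence $nH_\mu\geq Q$ is coercive there.

On the irreducible module $\nabla\cF_1$, the invariant form $H_\mu$ is a multiple of $\|\cdot\|^2$. By \eqref{trace} the multiple has the sign of $\lambda_1-2c+(p-2)\gamma$. This is positive by Proposition \ref{data}(1).
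\end{proof}

\subsection{The case $p<2$}
Here $P_\mu$ enters \eqref{QP} with a negative sign, so it must be bounded on all vector fields.

\begin{proposition}\label{kappa}
Let $M$ be irreducible with $\lambda_1>2c$. There are an invariant measure $\mu$ and a constant $\kappa$ with $\kappa P_\mu\leq Q$, where $\kappa=2-p_*(M)$ if $p_*(M)\geq1$, and $\kappa>1$ otherwise.
\end{proposition}

\begin{proof}
We have $\|\dv V\|^2\leq\frac{\lambda_1}{\lambda_1-2c}Q(V)$. So \eqref{Psigma} gives $\kappa P_\sigma\leq Q$ with
\[
\kappa=\frac{(n+2)(\lambda_1-2c)}{3\lambda_1-2c}.
\]
This equals $\frac13$ for $SU(3)/SO(3)$ and $\frac23$ for $G_2/SO(4)$. It exceeds $1$ when $\lambda_1>2c(n+1)/(n-1)$. By Proposition \ref{data}(3), only $SU(4)/SO(4)$, $Spin(7)$ and $SU(5)/SO(5)$ remain. They are treated in Section \ref{s:three}.
\end{proof}

\begin{proposition}\label{small}
Let $M=\prod M_i$, where every factor has $\lambda_1>2c$. If $1\leq p<2$ and $p>p_*(M)$, then $M$ has a coercive invariant measure.
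\end{proposition}

\begin{proof}
Take $\mu_i$ and $\kappa_i$ from Proposition \ref{kappa}. Then $\sum\kappa_i>2-p$. So the numbers $t_i=\kappa_i/\sum_j\kappa_j$ satisfy $(2-p)t_i<\kappa_i$. At each point of $M$, let $\mu$ be the distribution of $v=\sum\sqrt{t_i}\,v_i$, where the unit vectors $v_i$ are independent with distributions $\mu_i$. This measure is invariant.

Write $V=\sum V_i$ with $V_i$ tangent to $M_i$. Let $\nabla^j$ be the derivative along $M_j$, and put $n_i=\dim M_i$ and $d_i=\tr\nabla^iV_i$. Let $Q_i(V_i)$ and $P_i(V_i)$ be the forms $Q$ and $P_{\mu_i}$ of $M_i$, integrated over the other factors. Since each $\mu_i$ is even,
\[
\int\la\nabla_vV,v\ra^2d\mu=\sum_i\frac{t_i^2}{n_i}P_i(V_i)+\sum_{i\neq j}\frac{t_it_j}{n_in_j}\int_M\bigl\{|\nabla^jV_i|^2+d_id_j+\tr(\nabla^jV_i\circ\nabla^iV_j)\bigr\}.
\]
Derivatives along different factors commute. Integrating by parts twice, we obtain for $i\neq j$
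\[
\int_Md_id_j=\int_M\tr(\nabla^jV_i\circ\nabla^iV_j)\leq\tfrac12\bigl(\|\nabla^jV_i\|^2+\|\nabla^iV_j\|^2\bigr).
\]
Therefore
\[
H_\mu(V)\geq\sum_i\frac{t_i}{n_i}\Bigl(1-\frac{(2-p)t_i}{\kappa_i}\Bigr)Q_i(V_i)+\sum_{i\neq j}\frac{t_j}{n_j}\Bigl(1-\frac{3(2-p)t_i}{n_i}\Bigr)\|\nabla^jV_i\|^2 .
\]
All the coefficients are positive, because $n_i\geq5$. Hence $H_\mu$ dominates a positive multiple of
\[
\sum_iQ_i(V_i)+\sum_{i\neq j}\|\nabla^jV_i\|^2=\|\nabla V\|^2-\int_M\Ric(V,V).
\]
This form is elliptic and non-negative. It vanishes only when each $V_i$ is a Killing field of $M_i$ independent of the other variables. So it is coercive on $\cK^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{nonex} gives one implication. Suppose $p>p_*(M)$. If $p\geq2$, let $M'$ be an irreducible factor with $p>p_*(M')$. If $p<2$, let $M'$ be the product of the factors with $\tau_i>0$. By Proposition \ref{large} or \ref{small}, $M'$ has a coercive invariant measure.

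Theorem \ref{disc} and Lemma \ref{persist} give a local minimizer in $M'$ with integer weights. It is embedded if $\dim M'\geq3$, which is always the case for $p\leq2$. The projection $M\to M'$ does not increase ${\bf E}^p$. So the map also locally minimizes ${\bf E}^p$ in $M$, and in particular it is a stable critical point.
\end{proof}

\section{The cases of $SU(4)/SO(4)$, $Spin(7)$ and $SU(5)/SO(5)$}\label{s:three}

We complete the proof of Proposition \ref{kappa}. Normalize $2c=1$, and let $\fm$ be the tangent space at the origin. We take $\mu=\mu_v$ for a unit vector $v\in\fm$ with $|B(v,v)|^2=\beta$.

\subsection{Two estimates}
In each case $\cF_1$ is irreducible, and $\nabla\cF_1$ is a full isotypic component of the space of vector fields. By Frobenius reciprocity, it suffices for this that $\fm^\C$ occurs exactly once in each irreducible summand of $\cF_1^\C$. For $SU(N)/SO(N)$ the summands are $S^2\C^N$ and its dual, and each restricts to $K$ as $\C\oplus\fm^\C$. For $Spin(7)$, the module ${\rm End}(\R^8)$ restricts to $\bigoplus_{k=0}^3\Lambda^k\R^7$, and $\fm=\Lambda^2\R^7$.

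Consequently $\nabla\cF_1$ is orthogonal to its complement for both $P_\mu$ and $Q$, and we may treat the two spaces separately. Both forms are scalar on $\nabla\cF_1$. Comparing their traces as in \eqref{trace} gives
\begin{equation}\label{first}
P_\mu=\frac{\beta}{\lambda_1-1}\,Q\qquad\text{on }\nabla\cF_1 .
\end{equation}

For the complement, choose $\theta\in[0,1]$ such that $n\int_Kh_0(kv,kv)^2dk\leq\theta|h_0|^2$ for all $h_0$ in the space $S_0^2\fm$ of traceless symmetric forms. Splitting off the trace of $h$ and using \eqref{Q}, we get
\[
P_\mu(V)\leq\theta\|h\|^2+\frac{1-\theta}n\|\dv V\|^2=\frac\theta2Q(V)+\Bigl(\frac\theta2+\frac{1-\theta}n\Bigr)\|\dv V\|^2 .
\]
If $V\perp\nabla\cF_1$, then $\|\dv V\|^2\leq\frac{\lambda_2}{\lambda_2-1}Q(V)$. Hence
\begin{equation}\label{rest}
P_\mu\leq\Theta Q\quad\text{on }(\nabla\cF_1)^\perp,\qquad\Theta:=\frac\theta2+\Bigl(\frac\theta2+\frac{1-\theta}n\Bigr)\frac{\lambda_2}{\lambda_2-1}.
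\end{equation}

In our three cases $S_0^2\fm$ is a sum of pairwise inequivalent irreducible $K$-modules $U$. Let $\pi_U$ be the orthogonal projection onto $U$. Schur's lemma and a computation of traces show that any $\theta\in[0,1]$ not less than all the numbers
\[
\theta_U=\frac{n\,|\pi_U(v\otimes v)|^2}{\dim U}
\]
will do. Since $\sum_U|\pi_U(v\otimes v)|^2=1-1/n$, we always have $\theta_U\leq(n-1)/\dim U$.

\subsection{The space $SU(4)/SO(4)$}
Here $n=9$, $\lambda_2=\frac32$ and $\beta=\lambda_1-1$. We have $\fm=S^2_0\R^4=\Lambda^+\otimes\Lambda^-=\R^3\otimes\R^3$. The minimizer $v=\frac12{\rm diag}(1,1,-1,-1)$ is a decomposable tensor $a\otimes b$ with $|a|=|b|=1$. Moreover,
\[
S_0^2\fm=(S^2_0\otimes S^2_0)\oplus(S^2_0\otimes\R)\oplus(\R\otimes S^2_0)\oplus(\Lambda^2\otimes\Lambda^2).
\]
The traceless part and the scalar part of $a\otimes a$ have squared norms $\frac23$ and $\frac13$. So the numbers $\theta_U$ are $\frac4{25},\frac25,\frac25,0$. With $\theta=\frac25$ we find $\Theta=\frac15+\frac4{15}\cdot3=1$. By \eqref{first} and \eqref{rest}, $P_\mu\leq Q$.

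\subsection{The space $Spin(7)$}
Here $n=21$, $\lambda_2=\frac65$, $\beta=\lambda_1-1$ and $v=e_1\wedge e_2$. We have $S_0^2\fm=U_{27}\oplus U_{35}\oplus U_{168}$. These are the traceless Ricci part, $\Lambda^4\R^7$ and the Weyl part, indexed by dimension. Since $v\wedge v=0$, we have $\theta_{35}=0$. Also $\theta_{168}\leq\frac{20}{168}$.

The module $U_{27}$ consists of the derivations $h_A$ of $\Lambda^2\R^7$ induced by traceless symmetric matrices $A$. We have $|h_A|^2=5|A|^2$ and $h_A(v,v)=A_{11}+A_{22}$. The traceless part of the projection onto ${\rm span}(e_1,e_2)$ has squared norm $\frac{10}7$. Hence $|\pi_{27}(v\otimes v)|^2=\frac27$ and $\theta_{27}=\frac29$. With $\theta=\frac29$ we find $\Theta=\frac19+\frac4{27}\cdot6=1$. Again $P_\mu\leq Q$.

\subsection{The space $SU(5)/SO(5)$}
Here $n=14$, $\lambda_1=\frac{28}{25}$ and $\lambda_2=\frac{42}{25}$. By \eqref{Gamma}, the direction $(3,3,-2,-2,-2)$ has $\Gamma=\frac76$. So $\beta\leq\frac7{75}$ and $\beta/(\lambda_1-1)\leq\frac79$.

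We have $\fm=S_0^2\R^5$ and $S_0^2\fm=U_{14}\oplus U_{35}\oplus U_{55}$. The last two summands have $\theta_U\leq\frac{13}{35}$. The module $U_{14}$ consists of the forms $u\mapsto\tr(Au^2)$ with $A\in\fm$. Thus, as a function of $v$ with $\tr v^2=1$, the number $\theta_{14}$ is a positive multiple of $\tr v^4-\frac15$. By \eqref{Gamma} our vector $v$ minimizes this function. So $\theta_{14}$ is at most its mean over the unit sphere, which is $2/(n+2)=\frac18$.

We may therefore take $\theta=\frac12$, and then $\Theta=\frac14+\frac27\cdot\frac{42}{17}=\frac{65}{68}$. Hence $\frac{68}{65}P_\mu\leq Q$. This completes the proof of Proposition \ref{kappa}, and with it that of Theorem \ref{main}. \qed

\section{Remark on Ohnita's conjecture}\label{s:ohnita}

Ohnita \cite{O2} conjectured that a simply-connected compact irreducible RSS has no stable rectifiable current of positive dimension less than that of its Helgason sphere; see also \cite[Section 5.5]{K}. That sphere has dimension at least two. We understand stability in the sense of Lawson--Simons \cite{LS}: the mass does not decrease, for small times, under the flow of any smooth vector field. In this sense the conjecture fails in dimension one, even for cycles. We make no claim about higher dimensions, or about deformations which are not induced by flows.

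\begin{proposition}
Every simply-connected compact RSS with $p_*(M)<1$ contains a non-zero stable integral $1$-cycle.
\end{proposition}

\begin{proof}
Let $p=1$. As in the proof of Theorem \ref{main}, we may assume that $M$ has a coercive invariant measure with smooth positive density, and that $n\geq3$. Choose $\chi$ by Lemma \ref{scales}, supported so near $0$ that $A_\chi\geq C_0+2$.

Put $Y=M\times\mathbb Z_3$ and $\cE=TM\oplus\R$. Give the pair $((x,k),(y,k'))$ the density $\rho(x,y)$ if $k'=k+1$, and $0$ otherwise. Define
\[
D((a,s),(b,s'))=dW(a,b)+s'-s.
\]
The first hypothesis of Lemma \ref{weights} follows from \eqref{bal} and the symmetry of $\rho$. The second holds because $A'(x)[a,s]=2\int\rho\,\{\la\nabla_1W,a\ra^2+s^2\}\,dy$.

Take three $\epsilon$-dense subsets of $M$ whose union is generic. Lemma \ref{weights} gives an embedded weighted graph, with edges directed from the $k$-th subset to the $(k+1)$-st. The vector part of \eqref{exact} says that the graph is critical. The scalar part says that the incoming and outgoing weights agree at each vertex.

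The Hessian is, up to $O(\epsilon)\|\eta\|^2$, the Riemann sum of
\[
\sum_k\bigl\{\la A_\chi V_k,V_k\ra-\la S_\chi V_k,V_{k+1}\ra\bigr\}=3H^\chi(\bar V)+\sum_k\bigl\la(A_\chi+\tfrac12S_\chi)V_k',V_k'\bigr\ra ,
\]
where $\bar V=\frac13\sum V_k$ and $V_k'=V_k-\bar V$. By fact (a) of Section \ref{s:ex1}, $A_\chi+\frac12S_\chi\geq1$. So the form has a positive lower bound on unit vectors orthogonal to the diagonal copy of $\cK$. By \eqref{transfer}, the graph is strictly stable.

The conservation conditions are linear equations with integer coefficients. By Lemma \ref{persist} we can therefore make the weights integers while keeping these conditions, embeddedness and strict stability. The directed graph is then an integral cycle. The mass of its image under a diffeomorphism is the weighted length of the image graph, and this is not smaller when the diffeomorphism is near the identity.
\end{proof}

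\end{document}
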